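\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Cyclic homology of projective extensions and Hopf Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subseteq E$ be algebras such that $E/A$ is a projective left $A$-module. From the Hochschild complex of $A$ and the bar construction of $E$ over $A$ we build a mixed complex that is homotopically equivalent to the canonical mixed complex of $E$. This extends the theorem of Carboni, Guccione and Guccione on Hopf crossed products to Hopf Galois extensions that are neither cleft nor free. For crossed products the construction lives on the same modules as theirs, and both the boundary map and the Connes operator are given by closed formulas. All the results hold relative to a subalgebra $K$ of $A$. A spectral sequence converging to the cyclic homology of $E$ is deduced.
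\end{abstract}

\maketitle

\section*{Introduction}

Hopf Galois extensions $A\subseteq E$ play the role of principal bundles in noncommutative geometry, and the crossed products $A\#_fH$ with invertible cocycle correspond to the trivial bundles. One would like to compute the cyclic homology of $E$ from data attached to $A$ and $H$. For smash products this was done in \cite{F-T}, \cite{G-J} and \cite{A-K}, and for scalar cocycles and cocommutative $H$ in \cite{K-R}. Carboni, Guccione and Guccione allowed any invertible cocycle. They proved \cite[Theorem 3.2]{C-G-G} that the modules
$$
\ov X_{rs}=\bigl(E\ot\ov A^{\ot r}\ot\bigr)\ot_k\ov H^{\ot_k s}
$$
carry a mixed complex homotopically equivalent to the canonical one. Strong smash products were treated in \cite{Z-H}, Brzezi\'nski's crossed products in \cite{C-G-G-V}, and weak crossed products in \cite{G-G-V1} and \cite{G-G-V2}.

These results have two limitations. First, $E$ is always built from a twisting map on some $A\ot_kV$, under which the ground subalgebra $K$ is stable. For $K=k$ this makes $E$ a free $A$-module. For general Galois extensions, as far as we know, only the Hochschild homology \cite{S} and the cyclic homology relative to $A$ \cite{J-S} have been described. Second, the Connes operator of \cite{C-G-G} is defined through recursive comparison maps, and it is evaluated only modulo terms involving the cocycle \cite[Proposition 2.6 and Theorem 3.3]{C-G-G}. The later papers on general cocycles use the same method.

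The purpose of this paper is to remove both limitations. Our main result is Theorem~\ref{main}, which for $K=k$ has the following consequences.

\begin{enumerate}
\item If $E/A$ is a projective left $A$-module and $U_{rs}=E\ot_A(E/A)^{\ot_As}\ot_kA^{\ot_kr}$, then the modules $U_{rs}\oplus U_{r-1,s}$ carry a mixed complex homotopically equivalent to the canonical mixed complex of $E$. Over a field, this applies to every faithfully flat $H$-Galois extension with bijective antipode, and then $U_{rs}\simeq E\ot_kA^{\ot_kr}\ot_k\ov H^{\ot_ks}$.
\item If $E/A$ is free, the normalized modules of \cite{C-G-G} and \cite{C-G-G-V} suffice, and the two differentials are given by exact, non-recursive formulas.
\end{enumerate}

In (1) the Hochschild complex of $A$ appears in the two-column form used for nonunital algebras. We do not know a natural mixed complex on the normalized modules when $E$ is not free. In (2) we do not claim that our operators are equal to those of \cite{C-G-G}, only that the mixed complexes are equivalent.

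In \cite{C-G-G} the Perturbation Lemma yields a mixed complex, rather than an infinite sequence of operators, because of an analysis of tensors with entries in $A\cup(1\#H)$. That analysis needs a basis, and we argue differently. A connection on $E$ lets one move elements of $E$ across the bar resolution of $A$, but not compatibly with the product of $E$. We correct this rule so that it becomes strictly compatible with the coproduct of the bar construction of $E$. The mixed complex is then read off from that coalgebra.

Several ingredients are borrowed. The description of the cyclic complex through the bar coalgebra is Quillen's \cite{Q}. Connections and the $X$-complex of a tensor algebra come from \cite{C-Q}, and free products with a generator like our $\xi$ are used in \cite{G-S}. Two homotopies with the same defect $1-T$ are combined as in \cite{G-J}. Rotation operators are handled as in Kaledin's trace functors \cite{Ka} and the distributive laws of \cite{B-S}. Formula \eqref{xi} is an instance of the Perturbation Lemma, and its comultiplicativity has a simplicial analogue in \cite{F}.

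Section~1 introduces twisted bimodules and states two technical propositions, which are proved in Appendix~A. In Section~2 we construct the mixed complex and prove the main theorem. Section~3 deals with crossed products, Galois extensions and the spectral sequence.

\section{Preliminaries}

Throughout, $k$ is a commutative ring and $K\subseteq A\subseteq E$ are $k$-algebras with the same unit. A \emph{bimodule} is an $A$-bimodule unless otherwise stated. Graded modules vanish in negative degrees. The Koszul sign rule applies to all maps, commutators and permutations.

\begin{notations}
\begin{enumerate}
\item $M=E/A$ and $\ov A=A/K$.
\item Between modules, $\ot$ means $\ot_K$ and juxtaposition means $\ot_A$. Thus $EM^s=E\ot_AM\ot_A\dots\ot_AM$. Between maps, $\ot$ denotes the map induced on the tensor product at hand.
\item $N\ot=N/[N,K]$ and $\tr N=N/[N,A]$.
\end{enumerate}
\end{notations}

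\subsection{Connections and bases}
A \emph{connection} on a bimodule $N$ is an $(A,K)$-linear section $\nabla\colon N\to A\ot N$ of the left action. A \emph{basis} of $N$ is a $K$-subbimodule $V$ such that $A\ot V\to N$ is bijective. A basis gives the connection $av\mapsto a\ot v$. Connections and bases pass to tensor products over $A$. We treat two cases in parallel:
\begin{itemize}
\item[(P)] $E$ has a connection with $\nabla(1)=1\ot1$.
\item[(F)] $E$ has a basis containing $1$.
\end{itemize}
In both cases $M$ inherits a connection. If $K=k$ and $M$ is a projective left $A$-module, then $E\simeq A\oplus M$ as a left module, and (P) holds.

\subsection{Mixed complexes}
For mixed complexes and their homologies we refer to \cite{L}. The \emph{canonical} mixed complex of the $K$-algebra $E$ is $(E\ot(E/K)^{\ot*}\ot,b,B)$.

We call a morphism of mixed complexes an \emph{equivalence} if it is a homotopy equivalence of the underlying Hochschild complexes. If $h$ contracts its cone $(U,d,D)$, then the commutator of $d+Du^{-1}$ with $h$ is $1+[D,h]u^{-1}$, which is invertible. (Here $u$ is the periodicity variable, of degree $2$.) So an equivalence induces $u^{-1}$-linear homotopy equivalences of the cyclic, negative and periodic total complexes. Hence mixed complexes joined by equivalences are homotopically equivalent in the sense of \cite{C-G-G}.

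\begin{lemma}\label{contr}
Let $(U,d)$ be a complex with a second grading by $\mathbb N$. Suppose that $d=d_0+d_1$, where $d_0$ preserves this grading and $d_1$ lowers it. If $d_0h+hd_0=1$ for some $h$ preserving it, then $U$ is contractible.
\end{lemma}

\begin{proof}
The chain map $\omega=dh+hd$ is the identity plus a locally nilpotent map, and $h\omega^{-1}$ is a contraction.
\end{proof}

\subsection{Twisted bimodules}
Let $R$ be the graded algebra obtained by adjoining to $A$ an element $\xi$ of degree $1$ that commutes with $K$. In case (P) there is no other relation. In case (F) we also impose $\xi^2=0$. Give $R$ the differential $\delta$ with $\delta(A)=0$ and $\delta(\xi)=1$. Then $R_0=A$, and
$$
R_{r+1}=A\ot A^{\ot r}\ot A\ \text{ in case (P)},\qquad R_{r+1}=A\ot\ov A^{\ot r}\ot A\ \text{ in case (F)}.
$$
The part $R_+$ of positive degree, viewed as the quotient complex $R/A$, is a shifted bar resolution of $A$.

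Let $\kappa\colon R\to RR$ be the derivation $\kappa(\rho)=1\ot_A\rho-\rho\ot_A1$. Let $c\colon R\to RR$ be the derivation of degree $1$ with $c(A)=0$ and $c(\xi)=\xi\ot_A\xi$. Evaluating on $\xi$ gives
\begin{equation}\label{c}
\delta c+c\delta=\kappa.
\end{equation}

\begin{definition}
A \emph{twisting} of a graded bimodule $N$ is a graded right action of $R$ on $RN$ that commutes with the left action, extends the right action of $A$, and satisfies $N\xi\subseteq R_+N$. We write $\chi\colon NR\to RN$ for the map $n\ot_A\rho\mapsto n\rho$, and $\chi^{(2)}\colon NRR\to RRN$ for its iterate. In case (F) we also require that
\begin{equation}\label{flat}
(c\ot1)\chi=\chi^{(2)}(1\ot c).
\end{equation}
A \emph{twisted complex} is a complex of bimodules with a twisting such that
\begin{equation}\label{leib}
d(n\xi)=(dn)\xi+(-1)^{|n|}n\qquad\text{for all }n\in N.
\end{equation}
A homogeneous bimodule map $g$ is \emph{twisted} if $g(n\xi)=g(n)\xi$. It need not be a chain map.
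\end{definition}

The bimodule $A$ is twisted in the obvious way, and $N_1N_2$ is twisted through $RN_1N_2=RN_1\ot_RRN_2$. For a graded bimodule $N$ put
$$
C(N)=C^0(N)\oplus C^1(N),\qquad C^0(N)=\tr(R_+N).
$$
Here $C^1(N)=0$ in case (F), while in case (P) it is $RN\ot$ with degrees raised by $2$. The functor $C$ is right exact. We write $g$ instead of $C(g)$.

\begin{proposition}\label{trace}
For twisted bimodules there are maps
$$
t=t_{N_1,N_2}\colon C(N_1N_2)\to C(N_2N_1),\qquad d',\partial\colon C(N)\to C(N),\qquad\alpha\colon C(N)\to\tr N,
$$
of degrees $0,-1,1,-1$ respectively, natural with respect to twisted maps. For a twisted complex $(N,d_N)$, the map $d=d'+d_N$ is a differential on $C(N)$. Putting $T=t_{A,N}$, we have:
\begin{enumerate}
\item $t_{N,A}=1$ and $t_{N_1,N_2N_3}=t_{N_3N_1,N_2}\,t_{N_1N_2,N_3}$. In particular $t_{N_2,N_1}t_{N_1,N_2}=T$.
\item $t$ commutes with $d$ and $\partial$. Moreover $\partial^2=0$ and $d\partial+\partial d=T-1$.
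\item $\alpha d=-d\alpha$ and $\alpha\partial=0$, and $\alpha$ intertwines $t$ with the flip $\tr(N_1N_2)\to\tr(N_2N_1)$.
\item $t$ preserves $C^0$ and $C^1$. On $C^0$ we have $d'=\delta$ and $t(\rho n_1n_2)=\pm(n_2\rho)n_1$, with the Koszul sign. The differential of $C/C^0$ is, up to sign, that of $RN\ot$. The map $\alpha$ is $\delta$ on $\tr(R_1N)$ and is zero on the other summands.
\end{enumerate}
\end{proposition}

\begin{proof} See Appendix~A. \end{proof}

By (4), $C^0(N)$ is a shifted Hochschild complex of the $K$-algebra $A$ with coefficients in $N$. Left multiplication by $\xi$ contracts $C/C^0$. Note also that on $C^0$ the map $t$ needs no twisting on $N_1$, and is natural for all bimodule maps in that variable.

\subsection{The bar construction}
An \emph{admissible algebra} is a bimodule $L$ with an associative product $LL\to L$, together with a connection in case (P) or a basis $V$ in case (F). Morphisms must respect these data. We call $L$ \emph{unital} if it has a unit $1$, commuting with $A$, such that $\nabla(1)=1\ot1$, respectively $1\in V$.

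Let $\cB=\cB(L)=\bigoplus_{n\ge0}L^n$. It is spanned by words $[x_1|\dots|x_n]$ whose letters have degree $1$, and its differential is
$$
b'[x_1|\dots|x_n]=\sum_{l=1}^{n-1}(-1)^{l-1}[x_1|\dots|x_lx_{l+1}|\dots|x_n].
$$
Let $\cB_+$ be the span of the nonempty words, $\Delta\colon\cB\to\cB\cB$ the deconcatenation, and $\varepsilon\colon\cB\to A$ its counit. If $L$ is unital, define $i\colon\cB\cB\to\cB$ by $i(x\ot_Ay)=(-1)^{|x|}[x|1|y]$. Then
\begin{equation}\label{i}
di+id=\varepsilon\ot1-1\ot\varepsilon,\qquad\Delta i=(i\ot1)(1\ot\Delta)+(1\ot i)(\Delta\ot1).
\end{equation}

\begin{proposition}\label{bar}
The complex $\cB(L)$ has a twisting with the following properties.
\begin{enumerate}
\item $\Delta$ and $\varepsilon$ are twisted.
\item The twisting is natural in $L$, and it preserves any additional grading of the admissible algebra $L$.
\item If $L$ is unital, then $i$ is twisted.
\item In case (F), let $\eta_0(\rho[v_1|\dots|v_n])=(-1)^{|\rho|}\rho\xi[v_1|\dots|v_n]$, for $v_1,\dots,v_n\in V$. Then, for $y\in R\cB$,
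\begin{equation}\label{xi}
y\xi=(-1)^{|y|}\sum_{l\ge0}(-1)^l\eta_0(b'\eta_0)^l(y).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof} See Appendix~A. \end{proof}

For degree reasons, right multiplication by $\xi$ never increases the number of letters. The part that preserves this number is a twisting of the graded bimodule $\cB$, which we call the \emph{leading twisting}. By (1), on $L^n$ it is the $n$-th tensor power of the twisting of the one-letter words.

\section{A mixed complex for a projective extension}

\subsection{The complex of an admissible algebra}
Let $\Omega=\cB\un L\cB$ be the span of the words with one marked letter, which we underline. This is the part of $\cB(L[\tau])$ of degree one in a central variable $\tau$. So it is a twisted complex, and deconcatenation gives twisted chain maps
$$
\Delta_1\colon\Omega\to\cB\Omega,\qquad\Delta_2\colon\Omega\to\Omega\cB,
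$$
which make it a $\cB$-bicomodule. The map $m\colon\Omega\to\cB_+$ that forgets the mark is induced by $\tau\mapsto1$, so it is also a twisted chain map. Let $\pi\colon\Omega\to\un L\cB$ be the projection onto the words whose first letter is marked. It is twisted for the leading twistings. Define
$$
Y=\{y\in C(\Omega):\Delta_1y=t\Delta_2y\}.
$$
By Proposition~\ref{trace}, $Y$ is stable under $d$ and $\partial$.

\begin{lemma}\label{iota}
The map $\pi\colon Y\to C(\un L\cB)$ is bijective. Let $\iota$ be its inverse, and let
$$
\theta=(1\ot\pi)t\Delta_2\colon C(\Omega)\to C(\cB\un L\cB)=C(\Omega).
$$
Then $\iota=\theta^s$ on elements with $s+1$ letters, and $\iota=t\Delta_2$ on $C^0(\un L\cB)$.
\end{lemma}

\begin{proof}
Since $t_{\Omega,A}=1$, we have $\pi\theta=\pi$. Let $t_0$ be the rotation for the leading twistings, so that $t-t_0$ lowers the number of letters. As
$$
(1\ot\pi)t_0\Delta_2=t_0(\pi\ot1)\Delta_2=t_0\Delta_2\pi,
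$$
the map $\theta$ lowers the number of letters on $\ker\pi$. Hence it has no nonzero fixed point in $\ker\pi$. If $x$ has $s+1$ letters, then $\theta^s(\theta x-x)=0$, because one-letter words do not occur in $\ker\pi$. So $\pi$ maps the fixed points of $\theta$ bijectively onto $C(\un L\cB)$, with inverse $\theta^s$. On $C^0$ we have $\theta=t\Delta_2\pi$, which gives the last formula.

It remains to identify the fixed points with $Y$. Since $(1\ot\pi)\Delta_1=1$, every element of $Y$ is fixed. Conversely, suppose that $\theta y=y$ and put $z=t\Delta_2y-\Delta_1y$. Then $(1\ot\pi)z=0$. Naturality and Proposition~\ref{trace}(1) give
$$
t(1\ot\Delta_2)t\Delta_2=(\Delta\ot1)t\Delta_2,\qquad t(1\ot\Delta_2)\Delta_1=(1\ot\Delta_1)t\Delta_2.
$$
Together with $(\Delta\ot1)\Delta_1=(1\ot\Delta_1)\Delta_1$, these imply that
$$
t(1\ot\Delta_2)z-(\Delta\ot1)z+(1\ot\Delta_1)z=0\quad\text{in }C(\cB\cB\Omega).
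$$
Apply $1\ot1\ot\pi$. The second term becomes $0$ and the third becomes $z$. The first would become $0$ if $t$ were replaced by $t_0$, so it has fewer letters than $z$. Therefore $z=0$.
\end{proof}

Define a bicomodule map $p\colon\cB\cB\to\Omega$ as follows: $p(x\ot_Ay)$ is $[x|y]$ with the first letter of $y$ marked, minus $[x|y]$ with the last letter of $x$ marked. A term is omitted if the letter does not exist. Put $\lambda=(m\ot1)\Delta_2$. Directly from the definitions,
\begin{gather*}
p\Delta=0,\qquad p\lambda=-1,\qquad mp=\varepsilon\ot1-1\ot\varepsilon,\\
\Delta m=\lambda+(1\ot m)\Delta_1,\qquad\lambda p=\Delta(\varepsilon\ot1)-1.
\end{gather*}
Since $\lambda$ is split injective, and both $\lambda$ and $\lambda p$ are twisted chain maps, $p$ is a twisted chain map.

\begin{lemma}\label{beta}
The chain map $\beta=pt\Delta$ sends $C(\cB)$ into $Y$. We have $m\beta=1-T$ on $C(\cB)$ and $\beta m=1-T$ on $Y$.
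\end{lemma}

\begin{proof}
By Proposition~\ref{trace}(1),
\begin{equation}\label{cot}
(\Delta\ot1)t\Delta=t_{\cB,\cB\cB}(1\ot\Delta)\Delta=t(1\ot\Delta)t\Delta.
\end{equation}
As $p$ is a twisted bicomodule map, this proves the first claim. Next,
$$
m\beta=(\varepsilon\ot1-1\ot\varepsilon)t\Delta=t_{\cB,A}-t_{A,\cB}=1-T.
$$
Finally let $y\in Y$ and $w=\lambda y$. Then $(1\ot m)\Delta_1y=tw$, so $\Delta my=w+tw$. From $p\Delta=0$ and $pw=-y$ we get $ptw=y$. Hence $\beta my=p(tw+Tw)=y-Ty$.
\end{proof}

Let $W(L)$ be the cone of $\beta\colon C(\cB_+)\to Y$, with all degrees lowered by $2$. On it define
$$
d(y,z)=(dy+\beta z,\,-dz),\qquad D(y,z)=(\partial y,\,my-\partial z).
$$
The maps $m$ and $\beta$ commute with $d$ and $\partial$. So $D^2=0$, and
$$
(dD+Dd)(y,z)=\bigl((d\partial+\partial d+\beta m)y,\ (d\partial+\partial d+m\beta)z\bigr)=0.
$$
Thus $W(L)$ is a mixed complex, functorial in $L$.

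\subsection{Normalization}
Now take $L=E$. Put $\ov\cB=\bigoplus_nM^n$ and $\ov\Omega=\ov\cB\,\un E\,\ov\cB$, and write $q$ for the projections from $\cB$ and $\Omega$. Their kernels are spanned by the words with an unmarked letter equal to $1$. By Proposition~\ref{bar}(3), applied to $E$ and $E[\tau]$, the graded bimodules $\ov\cB$ and $\ov\Omega$ inherit twistings. They do not inherit differentials.

Define $\ov Y\subseteq C(\ov\Omega)$ by the same equation as $Y$. The proof of Lemma~\ref{iota} shows that $\pi\colon\ov Y\to C(\un E\,\ov\cB)$ is bijective. In particular $q\colon Y\to\ov Y$ is surjective.

\begin{lemma}\label{norm}
The kernel of $q\colon Y\to\ov Y$ is stable under $d$.
\end{lemma}

\begin{proof}
The unitalization $A\oplus E$ is a unital admissible algebra, with a unital morphism onto $E$. By Lemma~\ref{iota}, its kernel of $q$ maps onto that of $E$. So we may replace $E$ by $A\oplus E$, and assume that there is a unital morphism $E\to A$.

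Let $\nu\colon\cB(E)\to\cB(A)\to A$ be the induced map followed by the projection onto the one-letter words. It has degree $-1$. It is twisted, because by Proposition~\ref{bar}(3) the words $[1|\dots|1]$ commute with $\xi$ in the graded sense. On the kernel of $q\colon\Omega\to\ov\Omega$ we have
$$
qb'=(\nu\ot q)\Delta_1-(q\ot\nu)\Delta_2.
$$
Indeed, both sides vanish on a word with an unmarked $1$ in an interior position. Both send $[1|w]$ to $q(w)$, and $[w|1]$ to $(-1)^{|w|-1}q(w)$.

Let $y\in Y$ with $qy=0$. By the right exactness of $C$, the formula applies to $y$. Since $\Delta_1y=t\Delta_2y$ and $t_{\ov\Omega,A}=1$, its two terms cancel, so $qb'y=0$. Also $qd'y=d'qy=0$.
\end{proof}

Thus $d$ induces a differential on $\ov Y$. Define the bicomodule map $j\colon\cB\cB\to\Omega$ by $j(x\ot_Ay)=(-1)^{|x|}[x|\un1|y]$. Since $\lambda j=(i\ot1)(1\ot\Delta)$, the map $j$ is twisted, and \eqref{i} gives $dj+jd=p$. By \eqref{cot}, $\beta'=jt\Delta$ sends $C(\cB)$ into $Y$. It satisfies
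$$
d\beta'+\beta'd=\beta,\qquad\partial\beta'=-\beta'\partial,\qquad qm\beta'=0,\qquad\pi\beta'=\sigma,
$$
where $\sigma[x]=[\un1|x]$. The maps $\partial$, $m$ and $\beta'$ pass to the normalized objects. It follows that the surjection
$$
\Psi\colon W(E)\to\ov Y,\qquad\Psi(y,z)=q(y+\beta'z),
$$
satisfies $\Psi d=d\Psi$ and $\Psi D=(\beta'm+\partial)\Psi$. Therefore $(\ov Y,d,\beta'm+\partial)$ is a mixed complex.

\subsection{The main theorem}
Let $\wh X$ be $C(\un E\,\ov\cB)$ with degrees lowered by $2$. Then $\wh X_n=\bigoplus_{r+s=n}\wh X_{rs}$, where
\begin{align*}
\wh X_{rs}&=EM^s\ot\ov A^{\ot r}\ot&&\text{in case (F)},\\
\wh X_{rs}&=\bigl(EM^s\ot A^{\ot r}\ot\bigr)\oplus\bigl(EM^s\ot A^{\ot(r-1)}\ot\bigr)&&\text{in case (P)}.
\end{align*}
The second summand is absent if $r=0$. We identify $\ov Y$ with $\wh X$ through $\pi$. On the class of $x\in C(\un E\cB)$, the two operators become
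\begin{equation}\label{dD}
\wh d(qx)=q\pi d\iota(x),\qquad\wh D(qx)=q(\sigma m+\pi\partial)\iota(x).
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(P)} or {\rm(F)}. Then $(\wh X,\wh d,\wh D)$ is a mixed complex, and it is homotopically equivalent to the canonical mixed complex of the $K$-algebra $E$. More precisely, both receive an equivalence from a third mixed complex. In particular, $(\wh X,\wh d,\wh D)$ computes the Hochschild, cyclic, negative and periodic homology of $E$ relative to $K$.
\end{theorem}

\begin{proof}
We have already seen that $\wh X$ is a mixed complex.

\smallskip\noindent\emph{Step 1: the two morphisms.} Let $L=E\ot A$, with the product $(e\ot a)(e'\ot a')=eae'\ot a'$. The multiplication $g\colon L\to E$ preserves products. As an $(A,K)$-bimodule,
$$
L=(E\ot1)\oplus\ker g\simeq E\oplus(E\ot\ov A).
$$
So the connection or basis of $E$ gives one on $L$, for which $g$ is a morphism of admissible algebras. Our first morphism is $\Psi W(g)\colon W(L)\to\wh X$.

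Repeat the construction of $W(L)$ with $\tr$ in place of $C$, the flip in place of $t$, and $\partial=0$, lowering degrees by $1$ only. We have $\tr(L^{n+1})=E^{\ot(n+1)}\ot$. After applying $\pi$, the operators are
$$
d(y,z)=(by+(1-t)z,\,-b'z),\qquad D(y,z)=\Bigl(0,\sum_{l=0}^nt^ly\Bigr)\quad\text{for $y$ of degree $n$},
$$
where $t$ is now the signed cyclic permutation. This is the usual two-column mixed complex of the $K$-algebra $E$, and $(y,z)\mapsto y+1\ot z$ is a morphism from it to the canonical one.

By Proposition~\ref{trace}(3), the map $(y,z)\mapsto(-1)^n(\alpha y,-\alpha z)$, in degree $n$, is a morphism from $W(L)$ to the two-column complex. Let $\Phi$ be the composite. We must show that $\Psi W(g)$ and $\Phi$ are equivalences.

\smallskip\noindent\emph{Step 2: reduction to $C^0$.} Let $Y^0\subseteq W(L)$ be the subcomplex $Y\cap C^0(\Omega)$, and let $\wh X^0=C^0(\un E\,\ov\cB)\subseteq\wh X$. Both inclusions split as maps of graded modules. We claim that their cokernels are contractible, so that they are homotopy equivalences.

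Under $\pi$, the differentials of $Y/Y^0$ and $\wh X/\wh X^0$ are $\pm\delta$ plus terms that lower the number of letters. Left multiplication by $\xi$ contracts $\delta$, so Lemma~\ref{contr} applies. The complex $\cB_+(L)=\bigoplus_{n\ge1}E^{\ot n}\ot A$ is contractible as a complex of bimodules, by inserting $1$ after the last factor $E$. Hence $C^0(\cB_+)$ is contractible, and so is $C(\cB_+)/C^0(\cB_+)$. This proves the claim.

\smallskip\noindent\emph{Step 3: comparison of resolutions.} The constructions of $Y^0$ and $\wh X^0$, including Lemmas~\ref{iota} and~\ref{norm} for $C^0$, never use a twisting on $\Omega$. So, for any $E$-bimodule $Q$, we may take the marked letter in $Q\ot A$ for $Y^0$, and in $Q$ for $\wh X^0$. The resulting complexes have the form $Q\ot_{E^e}P'$ and $Q\ot_{E^e}P$, where $P'$ and $P$ are their values at $Q=E\ot_kE$. Up to the shift of degrees,
$$
P'=\bigoplus_{s\ge0}L^{s+1}R_+E,\qquad P=\bigoplus_{s\ge0}EM^sR_+E.
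$$
Since $M^s$ has a connection, each term of $P$ and $P'$ is a direct summand of an $E$-bimodule $E\ot Z\ot E$, with $Z$ a $K$-bimodule. That is, the terms are projective relative to the epimorphisms that split over $K$.

Up to signs, $\alpha$ gives chain maps
$$
P'\to\bigoplus_sL^{s+1}E,\qquad P\to\bigoplus_sEM^sE.
$$
The targets are the bar resolution of the $K$-algebra $E$ and the normalized bar resolution of the $A$-algebra $E$. Both are split resolutions of $E$ as $(E,K)$-bimodules.

The cones of these maps are $\bigoplus L^{s+1}RE$ and $\bigoplus EM^sRE$, with differential $\pm\delta$ plus terms that lower $s$. The complex $RE$ has the $(A,K)$-linear contraction
$$
\rho e\mapsto(-1)^{|\rho|}\sum\rho e'\xi e'',\qquad\text{where }\nabla(e)=\sum e'\ot e''.
$$
By Lemma~\ref{contr}, both cones are contractible as complexes of $(E,K)$-bimodules. Thus $P'$ and $P$ are relatively projective resolutions of $E$.

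The restrictions of $\Psi W(g)$ and $\Phi$ to $Y^0$ are obtained by applying $E\ot_{E^e}-$ to chain maps from $P'$ to $P$ and to the normalized bar resolution of the $K$-algebra $E$. These maps lift the identity of $E$, up to sign. By the comparison theorem for relatively projective resolutions, they are homotopy equivalences. Step~2 finishes the proof.
\end{proof}

\section{Crossed products and Hopf Galois extensions}

\subsection{Closed formulas for crossed products}
Let $E=A\#_fH$ be a Hopf crossed product, where $f$ need not be invertible. Put $\gamma(h)=1\#h$, and let $K$ be stable under the weak action. Then $K\gamma(H)$ is a basis containing $1$, so (F) holds. The same argument applies to Brzezi\'nski's crossed products with $K$ stable under the twisting map. The modules $\wh X_{rs}$ are those of \cite[Section 2]{C-G-G} and \cite{C-G-G-V}. The element $\xi a_1\xi\cdots a_r\xi[\un{e_0}|e_1|\dots|e_s]$ corresponds, up to sign, to $e_0\ot_A\dots\ot_Ae_s\ot a_1\ot\dots\ot a_r$.

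\begin{theorem}\label{closed}
In case {\rm(F)}, the operators $\wh d$ and $\wh D$ are given by \eqref{dD}, with $d=\delta+b'$ and
\begin{align*}
\iota\bigl(\rho[\un{e_0}|e_1|\dots|e_s]\bigr)&=\sum_{l=0}^s(-1)^{l(|\rho|+s-l+1)}\bigl([e_{s-l+1}|\dots|e_s]\rho\bigr)[\un{e_0}|e_1|\dots|e_{s-l}],\\
\partial(\rho w)&=-\sum_{\rho=\rho_1\xi\rho_2}(-1)^{|\rho_1|+(|\rho_1|+1)(|\rho_2|+|w|+1)}(\xi\rho_2w)\rho_1\xi.
\end{align*}
Here $\rho$ is a monomial in $R_+$, $w$ is a marked word, and the second sum runs over the occurrences of $\xi$ in $\rho$. The right action of $\xi$ is the finite sum \eqref{xi}, in which a product involving the marked letter is marked.
\end{theorem}

\begin{proof}
The first formula is $\iota=t\Delta_2$, from Lemma~\ref{iota}. The second is the definition \eqref{partial} of $\partial$, written out. The last assertion is Proposition~\ref{bar}(4) for $E[\tau]$.
\end{proof}

\begin{example}
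In $A\#_fH$, formula \eqref{xi} gives $[\gamma(h)]\xi=-\xi[\gamma(h)]$ and
$$
[\gamma(h)|\gamma(l)]\xi=\xi[\gamma(h)|\gamma(l)]-\xi f(h^{(1)},l^{(1)})\xi[\gamma(h^{(2)}l^{(2)})].
$$
Therefore, for $x=\xi[\un{a\gamma(h)}|\gamma(l)]\in\wh X_{01}$,
\begin{align*}
\wh D(x)={}&-\xi[\un1|a\gamma(h)|\gamma(l)]+\xi[\un1|\gamma(l)|a\gamma(h)]+\xi a\xi[\un{\gamma(h)}|\gamma(l)]\\
&-\xi a\xi f(h^{(1)},l^{(1)})\xi[\un{\gamma(h^{(2)}l^{(2)})}]+\xi a^{l^{(1)}}\xi f(l^{(2)},h^{(1)})\xi[\un{\gamma(l^{(3)}h^{(2)})}].
\end{align*}
The second line consists of terms of the kind left undetermined in \cite[Proposition 2.6]{C-G-G}.
\end{example}

\subsection{Hopf Galois extensions}
Let $E$ be a right $H$-comodule algebra with coinvariants $A$, and put $\ov H=H/k$. The extension is \emph{$H$-Galois} if the map
$$
E\ot_AE\to E\ot_kH,\qquad x\ot_Ay\mapsto xy^{(0)}\ot_ky^{(1)},
$$
is bijective. This is a bimodule map, and it carries $E\ot_AA$ onto $E\ot_k1$. By iteration it gives bimodule isomorphisms $EM^s\simeq E\ot_k\ov H^{\ot_ks}$.

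\begin{corollary}\label{galois}
Let $A\subseteq E$ be $H$-Galois and assume {\rm(P)}. Then the canonical mixed complex of the $K$-algebra $E$ is homotopically equivalent to a mixed complex with modules
$$
\bigoplus_{r+s=n}\Bigl(\bigl(E\ot A^{\ot r}\ot\bigr)\oplus\bigl(E\ot A^{\ot(r-1)}\ot\bigr)\Bigr)\ot_k\ov H^{\ot_ks}.
$$
If {\rm(F)} holds, one can use the modules $\bigoplus_{r+s=n}\ov X_{rs}$ instead. Condition {\rm(P)} holds whenever $K=k$ is a field, the antipode is bijective and $E$ is faithfully flat as a left $A$-module.
\end{corollary}

\begin{proof}
The first two statements follow from Theorem~\ref{main}. Under the hypotheses of the last one, $E$ is a projective left $A$-module, by a theorem of Schauenburg and Schneider \cite{S-S}. Let $I$ be the right ideal formed by the elements $\varphi(1)$, with $\varphi\colon E\to A$ left $A$-linear. A dual basis shows that $1\in IE$. So $(A/I)\ot_AE=0$, and $I=A$ by faithful flatness. Hence $A$ is a direct summand of $E$, and $M$ is projective.
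\end{proof}

A crossed product with invertible cocycle is Galois and satisfies (F), so this contains the equivalence of \cite[Theorem 3.2]{C-G-G}. For an extension that is not free, let $A$ be a Dedekind $k$-algebra with a nonprincipal ideal $\mathfrak a$ whose square is principal. The strongly $\mathbb Z/2$-graded algebra $E=A\oplus\mathfrak a$ is Galois and satisfies (P). It is not a free $A$-module, since $\bigwedge^2_AE\simeq\mathfrak a$.

\subsection{A spectral sequence}
By \eqref{dD}, we can write $\wh d=\sum_{l\ge0}\wh d^{\,l}$ and $\wh D=\sum_{l\ge-1}\wh D^l$, where the component of index $l$ lowers $s$ by $l$. Let $\mathrm H^K_*(A,N)$ denote the Hochschild homology of the $K$-algebra $A$ with coefficients in $N$.

\begin{proposition}
Assume {\rm(P)} or {\rm(F)}. For each $r\ge0$, the maps $\wh d^{\,1}$ and $\wh D^{-1}$ make $\mathcal H_r=\bigl(\mathrm H^K_r(A,EM^s)\bigr)_{s\ge0}$ a mixed complex, and there is a convergent spectral sequence
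$$
E^2_{sr}=\mathrm{HC}_s(\mathcal H_r)\Rightarrow\mathrm{HC}^K_{r+s}(E).
$$
If the extension is $H$-Galois and $\ov H$ is flat over $k$, then $\mathcal H_r$ has modules $\mathrm H^K_r(A,E)\ot_k\ov H^{\ot_ks}$.
\end{proposition}

\begin{proof}
The map $\wh d^{\,0}$ is $d'$ for the leading twisting. By Proposition~\ref{trace}(4), the homology of $(\wh X_{*s},\wh d^{\,0})$ is $\mathrm H^K_*(A,EM^s)$. Sort the three identities of the mixed complex $\wh X$ by their effect on $s$. They show that $\wh d^{\,1}$ and $\wh D^{-1}$ act on this homology, where they square to zero and anticommute.

Filter the cyclic total complex $\bigoplus_{l\ge0}\wh Xu^l$ by giving $\wh X_{rs}u^l$ the filtration degree $s+2l$. The filtration is finite in each degree. Its first two differentials are induced by $\wh d^{\,0}$ and $\wh d^{\,1}+\wh D^{-1}$, and Theorem~\ref{main} identifies the abutment. The last assertion follows from $EM^s\simeq E\ot_k\ov H^{\ot_ks}$.
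\end{proof}

This extends the first spectral sequence of \cite[Section 3.1]{C-G-G} beyond cleft extensions. The row $\mathcal H_0$ is the canonical mixed complex of the $A$-algebra $E$, whose homology is studied in \cite{J-S}.

\appendix
\section{}

This appendix contains the proofs of Propositions~\ref{trace} and~\ref{bar}.

\subsection{Proof of Proposition~\ref{trace}}
On $\tr(RN_1N_2)$ define $t(\rho n_1n_2)=\pm(n_2\rho)n_1$, with the Koszul sign. This map satisfies (1), and for twisted complexes it is a chain map.

Let $J$ be the kernel of the multiplication $RR\to R$, and let $Q$ be $RR$ or $J$. The map $\chi^{(2)}$ sends $NQ$ into $QN$, and it commutes with $\kappa$. So the same formula defines $t$ on $\tr(QN_1N_2)$. Now $QN=Q\ot_RRN$ is an $R$-bimodule, and we put
$$
G_Q(N)=QN/[QN,R].
$$
We check that $t$ passes to $G_Q$. For $x\in QN_1$ and $n\in N_2$, let $n*x\in QN_2N_1$ be the result of moving $n$ across $Q$. If $n\rho=\sum\rho'n'$, then
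$$
n*(\rho x)=\sum\rho'(n'*x),\qquad n'*(x\rho')=(n'*x)\rho'.
$$
So $t$ sends the commutator $[\rho,xn]$ to a signed sum of the commutators $[\rho',n'*x]$.

The map $x\mapsto1\ot_Ax$ is an isomorphism $\tr(RN)\to G_{RR}(N)$ that commutes with $t$ and with the differentials. Its inverse is $\natural(\rho\ot_Ax)=(-1)^{|\rho||x|}x\rho$. Consequently
\begin{equation}\label{T}
\natural(\kappa\ot1)=1-T.
\end{equation}

\smallskip\noindent\emph{Case {\rm(F)}.} Put $\widetilde C(N)=\tr(RN)$ and
\begin{equation}\label{partial}
\partial=-\natural(c\ot1).
\end{equation}
By \eqref{flat}, $\partial$ commutes with $t$. By \eqref{c} and \eqref{T}, $d\partial+\partial d=T-1$.

The image of $\partial$ is spanned by elements of the form $\xi\rho n\xi$. Writing $n\xi=\sum\rho'n'$ and using \eqref{flat}, we get
$$
(c\ot1)(\xi\rho n\xi)=c(\xi\rho)\,n\xi+\sum\pm\,\xi\rho\rho'\ot_An'\xi.
$$
Every term has the form $\xi\rho_1\ot_Ax\xi$, and $\natural$ kills it because $\xi^2=0$. Thus $\partial^2=0$.

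\smallskip\noindent\emph{Case {\rm(P)}.} Let $b\colon G_J(N)\to\tr(RN)$ be the map induced by $\natural$, and let $\partial_0=\kappa\ot1\colon\tr(RN)\to G_J(N)$. Both commute with $t$ and with the differentials. By \eqref{T}, $b\partial_0=1-T$.

Let $\zeta=\sum\rho\ot_A\rho'\in J$, so that $b(\zeta n)=\sum\pm\rho'n\rho$. The Leibniz rule for $\kappa$ gives, in $G_J(N)$,
$$
\partial_0b(\zeta n)=\sum\rho\kappa(\rho')n+T\Bigl(\sum\kappa(\rho)\rho'n\Bigr)=\zeta n-T(\zeta n).
$$
Let $\widetilde C(N)$ be the cone of $b$, and put $\partial(x,w)=(0,-\partial_0x)$. Then $\partial^2=0$ and $d\partial+\partial d=T-1$.

Since $R$ is the tensor algebra over $A$ of $A\ot A$, the map $\rho\ot\rho'\mapsto\rho\kappa(\xi)\rho'$ is a bijection $R\ot R\to J$. Moreover $\delta\kappa(\xi)=0$. So $x\mapsto\kappa(\xi)x$ identifies $G_J(N)$ with a shift of the complex $RN\ot$. Under this identification $b(x)=[\xi,x]$, which lies in $\tr(R_+N)$.

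\smallskip\noindent\emph{Both cases.} As a graded module, $\widetilde C(N)=C(N)\oplus\tr N$. The summand $\tr N$ is a subcomplex killed by $\partial$. Both summands are stable under $t$ and $\partial$, because $N\xi\subseteq R_+N$. Give $C(N)$ the quotient structure, so that $d'=\delta$ in case (F) and $d'=\delta+b$ in case (P). Let $\alpha$ be the component of $d$ from $C(N)$ to $\tr N$. Items (1), (2) and (4) follow. Item (3) is the component from $C(N)$ to $\tr N$ of the identities $d^2=0$, $d\partial+\partial d=T-1$ and $dt=td$. \qed

\subsection{Proof of Proposition~\ref{bar} in case (P)}
Here $R$ is free, so a twisting is just an $(A,K)$-linear map $N\to R_+N$, $n\mapsto n\xi$, of degree $1$. On the empty words we use the twisting of $A$. On one-letter words we put
$$
[x]\xi=-\sum x'\xi[x''],\qquad\text{where }\nabla(x)=\sum x'\ot x''.
$$
This satisfies \eqref{leib}.

Let $\ov\Delta$ be the reduced coproduct of $\cB_+$, and let $\cB_{\ge2}$ be the span of the words with at least two letters. The sequence of bimodules
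$$
0\to\cB_{\ge2}\xrightarrow{\ \ov\Delta\ }\cB_+\cB_+\xrightarrow{\ \ov\Delta\ot1-1\ot\ov\Delta\ }\cB_+\cB_+\cB_+
$$
is split exact, so it remains exact after tensoring with $R$.

Let $n\ge2$. Suppose that the twisting is defined on the words with fewer than $n$ letters, and that there it satisfies \eqref{leib}, sends $\cB_+$ into $R_+\cB_+$ and commutes with $\ov\Delta$. Let $x$ have $n$ letters. Then $\ov\Delta(x)\xi$ is defined, and it is killed by $\ov\Delta\ot1-1\ot\ov\Delta$. So there is a unique $\phi(x)\in R_+\cB_{\ge2}$ with $\ov\Delta\phi(x)=\ov\Delta(x)\xi$. Put
$$
\zeta(x)=(b'x)\xi+(-1)^nx-d\phi(x).
$$
Applying \eqref{leib} to $\ov\Delta(x)$ gives $\ov\Delta\zeta(x)=0$, so $\zeta(x)$ involves only one-letter words. Applying it to $b'x$ gives $d\zeta(x)=0$. Define
$$
x\xi=\phi(x)+(-1)^n\zeta(x)\xi.
$$
Then $\ov\Delta(x\xi)=\ov\Delta(x)\xi$, and
$$
d(x\xi)=d\phi(x)+\zeta(x)=(b'x)\xi+(-1)^nx.
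$$
This completes the induction and proves (1). Every step is natural and homogeneous, which proves (2).

For (3), we show that $i(w)\xi=i(w\xi)$ by induction on $|w|$. For $|w|=0$ this says that $[1]\xi=-\xi[1]$, which holds. Let $|w|=n-1\ge1$ and $x=i(w)$. By \eqref{i}, the formula for $\ov\Delta i$ involves $i$ only in lower degrees. Hence $\ov\Delta(x)\xi=\ov\Delta i(w\xi)$, and so $\phi(x)=i(w\xi)$. The map $g=\varepsilon\ot1-1\ot\varepsilon$ is twisted. By \eqref{i} and the inductive hypothesis,
$$
(b'x)\xi=g(w\xi)-i((dw)\xi),\qquad d\phi(x)=g(w\xi)-i((dw)\xi)+(-1)^nx.
$$
Thus $\zeta(x)=0$ and $x\xi=i(w\xi)$. \qed

\subsection{Proof of Proposition~\ref{bar} in case (F)}
Let $(N,d_N)$ be any complex of bimodules with a graded basis $V$. We do not assume that $d_N$ preserves $V$. On $RN=R\ot V$ define $\eta_0(\rho v)=(-1)^{|\rho|}\rho\xi v$. Then $\eta_0^2=0$ and $\delta\eta_0+\eta_0\delta=1$. The chain map
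$$
\omega=d\eta_0+\eta_0d=1+d_N\eta_0+\eta_0d_N
$$
is invertible and commutes with $\eta_0$. So
$$
\eta=\eta_0\omega^{-1}=\sum_{l\ge0}(-1)^l\eta_0(d_N\eta_0)^l
$$
is a contraction with $\eta^2=0$ and image in $R\xi V$. It is left $R$-linear in the graded sense, and right $K$-linear. Therefore $y\xi=(-1)^{|y|}\eta(y)$ defines a right action of $R$ that satisfies \eqref{leib}.

We shall use that
\begin{equation}\label{inj}
d\text{ is injective on }R\xi V\subseteq RN\text{ and on }R\ot_AR\xi V\subseteq RRN.
\end{equation}
Indeed, a cycle in the image of $\eta_0$ is killed by $\omega$, and a cycle in the image of $1\ot\eta_0$ is killed by $1\ot\omega$.

\smallskip\noindent(a) \emph{The action satisfies \eqref{flat}.} Let $g\colon NR\to RRN$ be the difference of the two sides of \eqref{flat}. It is right $A$-linear. By \eqref{c} it anticommutes with the differentials, since $\chi^{(2)}$ commutes with $\kappa$. As a right $A$-module, $NR$ is generated by $N$ and the tensors $n\ot_A\rho\xi$. The map $g$ kills the former and sends the latter into $R\ot_AR\xi V$. By \eqref{inj} and induction on the degree, $g=0$.

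\smallskip\noindent(b) \emph{The construction respects tensor products.} The image $V$ of $V_1\ot V_2$ is a basis of $N_1N_2$. Both the tensor product twisting and the twisting attached to $V$ give contractions of $RN_1N_2$ with image in $R\xi V$. Their difference anticommutes with $d$. So it vanishes, by \eqref{inj} and induction on the degree.

\smallskip\noindent(c) \emph{A homogeneous bimodule map $g$ is twisted if both $g$ and $[d,g]$ preserve the bases.} Indeed, both maps then commute with $\eta_0$ in the graded sense. So $g$ commutes with $\omega$, and hence with $\eta$.

\smallskip
Apply this to $\cB(L)$, with the basis spanned by $K$ and the words with letters in the basis of $L$. This gives \eqref{xi}. Items (1), (2) and (3) follow from (b), (c) and \eqref{i}. \qed

\end{document}
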